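\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Universality for degenerate graphs in positional games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the degrees of a sparse spanning graph can be if it is to be built in a positional game on $K_n$. For every fixed $d$, we prove that in the unbiased Maker-Breaker game Maker can claim a graph containing all $d$-degenerate $n$-vertex graphs of maximum degree at most $cn/\log n$. This covers planar graphs and reaches the order predicted by the random graph intuition. The same holds in Waiter-Client, Avoider-Enforcer and Client-Waiter games, and in the last of these the order is best possible. We also show that the intuition fails once Breaker has any fixed bias $b\geq 2$: for $d\geq 2$, the largest degree that Maker can handle then has order exactly $\sqrt n$.
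\end{abstract}

\maketitle

\section{Introduction}

In a positional game on $K_n$, two players divide the edges of the complete graph between them according to some rule, and one of them wants the edges on a specified side to form a graph with a given property. We refer to \cite{Beck,HKSS} for background. The property studied here is universality. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Forests are $1$-degenerate, planar graphs are $5$-degenerate, and every proper minor-closed class has bounded degeneracy. Let $\cH(n,d,\Delta)$ be the family of $d$-degenerate graphs with $n$ vertices and maximum degree at most $\Delta$. A graph is \emph{$\cH(n,d,\Delta)$-universal} if it contains a copy of each member of this family. We ask for which $\Delta$ such a graph can be built on $K_n$.

\subsection{Maker-Breaker games concerning sparse spanning graphs}

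In the $(1:b)$ Maker-Breaker game the players move alternately, with Maker first, until no free edge is left. Maker takes one free edge per move, and Breaker takes $b$ of them (or all of them, if fewer remain). The \emph{random graph intuition} predicts that Maker can build roughly what is present in the random graph $G(n,\frac1{b+1})$. For constant $b$ this graph has no dominating set of size $o(\log n)$, so it already misses some spanning trees once $\Delta$ is a large multiple of $n/\log n$.

Ferber, Hefetz and Krivelevich~\cite{FHK} raised the question of how large the degrees of a spanning tree built by Maker can be. For $b=1$, universality for trees was proved for $\Delta\le cn^{1/3}/\log n$ by Johannsen, Krivelevich and Samotij~\cite{JKS}, for $\Delta\le cn^{1/2}/\log n$ by Han and Yang~\cite{HY}, and for $\Delta\le cn/\log n$ by Adamski, Antoniuk, Bednarska-Bzd\c{e}ga, Clemens, Hamann and Mogge~\cite{Trees}.

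Much less is known for graphs with cycles. Feldheim and Krivelevich~\cite{FK} showed that Maker can build any $d$-degenerate graph, provided that the board has more vertices than the target by a large factor depending on $d$. Spanning degenerate graphs of bounded maximum degree can be built even against a polynomial bias~\cite{ABHKP,ABKNP}. For growing degrees, the strongest tool that we know of is the blow-up lemma of B\"ottcher, Kohayakawa, Taraz and W\"urfl~\cite{BKTW}. Applied to the pseudorandom graph that Maker obtains in~\cite{FKPS}, it reaches maximum degree $\sqrt n/\log n$. It needs bounded arrangeability, which planar graphs have but degenerate graphs in general do not.

Our first result brings all degenerate graphs up to the order given by the random graph intuition.

\begin{theorem}\label{thm:MB}
For every $d\in\mathbb N$ there is $c>0$ such that, for all large $n$, Maker can claim an $\cH(n,d,cn/\log n)$-universal graph in the $(1:1)$ Maker-Breaker game on $K_n$.
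\end{theorem}

The intuition gives the same order for every constant bias. In fact the answer changes polynomially at $b=2$, and from there on we determine it up to a constant factor.

\begin{theorem}\label{thm:biased}
For all integers $b,d\geq2$ there is $c>0$ such that, for all large $n$, the following holds in the $(1:b)$ Maker-Breaker game on $K_n$.
\begin{itemize}
\item[(i)] Maker can claim an $\cH(n,d,c\sqrt n)$-universal graph.
\item[(ii)] Breaker can prevent Maker from claiming a copy of a certain planar graph $H\in\cH(n,2,\sqrt n+3)$.
\end{itemize}
\end{theorem}

The main obstacle in Theorem~\ref{thm:MB} is that a few vertices of the target graph may lie within distance two of all the others. Their images need to have many common neighbors with \emph{every} vertex of the board. For trees this is handled in~\cite{Trees} by building one special star. We need several such vertices at once, and Breaker can spoil any vertex that is chosen in advance. Therefore we do not choose them during the game. We show that graphs without suitable vertices have short descriptions, so that there are few of them, and Maker avoids all of these graphs with a single potential function.

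\subsection{Other games concerning sparse spanning graphs}

In the $(1:1)$ Waiter-Client and Client-Waiter games, Waiter offers two free edges in each round. Client keeps one of them, and the other goes to Waiter. In the former game it is Waiter who wants Client's graph to have the property, and a last single edge goes to Waiter. In the latter it is Client who wants this, and a last single edge goes to Client. In the $(1:1)$ Avoider-Enforcer game the players alternately take one edge, with Avoider first, and Enforcer wants Avoider's graph to have the property.

For trees, the degree $cn/\log n$ was reached for Waiter-Client games in~\cite{Trees}. For the other two games that paper obtains $c\sqrt n/\log n$. It conjectures $cn/\log n$ for Client-Waiter games, and it leaves an improvement for Avoider-Enforcer games open. Our argument treats all of these games together.

\begin{theorem}\label{thm:other}
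For every $d\in\mathbb N$ there is $c>0$ such that, for all large $n$, the following holds for the $(1:1)$ games on $K_n$. Waiter in the Waiter-Client game and Client in the Client-Waiter game can ensure that Client's graph is $\cH(n,d,cn/\log n)$-universal. Enforcer in the Avoider-Enforcer game can ensure the same for Avoider's graph.
\end{theorem}

For Client-Waiter games this is optimal up to the value of $c$. Indeed, for some constant $C$ there is a spanning tree of maximum degree at most $Cn/\log n$ that Client cannot build (see~\cite{Creating} and~\cite[Section 6.1]{Trees}). The case $d=1$ of Theorem~\ref{thm:other} contains the conjecture just mentioned.

\medskip

\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} contains the tools. In Section~\ref{sec:universal} we give deterministic conditions that imply universality, and in Section~\ref{sec:anchors} we derive them from properties that can be won in a game. Section~\ref{sec:builder} proves Theorem~\ref{thm:MB}, Theorem~\ref{thm:biased}(i) and Theorem~\ref{thm:other}, and Section~\ref{sec:breaker} proves Theorem~\ref{thm:biased}(ii). Open problems follow in Section~\ref{sec:concluding}.

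\subsection{Notation}
The vertex set of the board is $V$, and $|V|=n$. For a graph $G$ on $V$ we write $N(v)$ for the neighborhood of $v$ and $d(v,X):=|N(v)\cap X|$. The common neighborhood of $S\subset V$ is $\Gamma(S):=\bigcap_{v\in S}N(v)$, with $\Gamma(\varnothing)=V$. Neighborhoods in the target graph $H$ carry the subscript $H$. Logarithms are natural, $0^0=1$, and $[k]:=\{1,\dots,k\}$. Asymptotic notation refers to $n\to\infty$ with all constants fixed.

In each of the four games, the \emph{builder} is the player who wants the property to hold. The \emph{built graph} is the graph for which it should hold, taken when all edges are claimed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}
Besides Markov's inequality, we only use the Azuma-Hoeffding inequality (see e.g.~\cite{JLR}).

\begin{lemma}\label{lem:azuma}
Let $M_0,\dots,M_t$ be a martingale with $|M_i-M_{i-1}|\le c_i$ for all $i\in[t]$. Then for every $x>0$,
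$$\Prob(M_t\le M_0-x)\le\exp\Big(-\frac{x^2}{2\sum_i c_i^2}\Big).$$
\end{lemma}

\subsection{Positional game tools}
The next lemma is a version of the potential method of Erd\H os and Selfridge~\cite{ES}. Closely related statements appear in the work of Beck~\cite{Beck}, Lu~\cite{Lu} and Bednarska-Bzd\c{e}ga~\cite{Bed}. We need a separate parameter for each set, so we include the proof.

\begin{lemma}[Potential lemma]\label{lem:potential}
Let $(F_i)_{i\in I}$ be a finite family of subsets of $E(K_n)$, and let $a_i>0$ and $\lambda_i\in[0,1]$ for $i\in I$. In the $(1:b)$ Maker-Breaker game, and with $b=1$ in the other three games, the builder can ensure that the built graph $G$ satisfies
$$\sum_{i\in I}a_i(1-\lambda_i)^{|F_i\cap E(G)|}(1+\lambda_i)^{|F_i\setminus E(G)|/b}\le n^2\sum_{i\in I}a_i .$$
\end{lemma}

\begin{proof}
At any moment, let $g_i$ be the number of edges of $F_i$ that have gone to $G$, and let $h_i$ be the number that have gone to the other side. Put $\phi_i:=a_i(1-\lambda_i)^{g_i}(1+\lambda_i)^{h_i/b}$ and $\Phi:=\sum_i\phi_i$. Give a free edge $e$ the weight $\omega(e):=\sum_{i:e\in F_i}\lambda_i\phi_i\in[0,\Phi]$.

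Suppose that next an edge $e$ goes to $G$ and edges $f_1,\dots,f_j$ with $j\le b$ go to the other side. Since $(1+\lambda)^x\le1+\lambda x$ for $x\in[0,1]$, the new value of $\Phi$ is at most
$$\Phi-\omega(e)+\frac1b\big(\omega(f_1)+\dots+\omega(f_j)\big).$$
Thus $\Phi$ does not increase if Maker always takes a heaviest free edge. The same is true if Client, in the Client-Waiter game, keeps the heavier of the two offered edges. It is also true if Enforcer takes a lightest free edge, where we group each of his moves with Avoider's next move.

In the Waiter-Client game, if $t\geq2$ edges are free, then Waiter offers two whose weights differ by at most $\Phi/(t-1)$. This multiplies $\Phi$ by at most $t/(t-1)$, and the product of these factors over the whole game is at most $\binom n2$.

Finally, a single edge going to $G$ does not increase $\Phi$, and a last single edge going to the other side at most doubles it.
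\end{proof}

\subsection{Structural properties of degenerate graphs}
Both parts of the following lemma are standard.

\begin{lemma}\label{lem:structure}
Let $H$ be a $d$-degenerate graph on $n$ vertices.
\begin{itemize}
\item[(i)] $H$ has an independent set of at least $n/(2d+1)^2$ vertices, each of degree at most $2d$.
\item[(ii)] Every $Z_0\subset V(H)$ lies in a set $Z$ with $|Z|\le(d+1)|Z_0|$ such that each vertex outside $Z$ has at most $d$ neighbors in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Any $s$ vertices of $H$ span at most $ds$ edges. Hence at least $n/(2d+1)$ vertices have degree at most $2d$, and a greedy choice among them gives (i). For (ii), start with $Z_0$ and keep adding vertices that have more than $d$ neighbors in the current set. After $j$ additions we have $(d+1)j\le d(|Z_0|+j)$, so $j\le d|Z_0|$.
\end{proof}

\subsection{A matching lemma}
We finish our embeddings with the following consequence of Hall's theorem.

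\begin{lemma}\label{lem:hall}
Let $s>0$, and consider a bipartite graph with parts $B$ and $W$ of equal size and minimum degree at least $s$. If there is an edge between any $B'\subset B$ and $W'\subset W$ with $|B'|,|W'|\geq s$, then the graph has a perfect matching.
\end{lemma}

\begin{proof}
Suppose that $B'\subset B$ has fewer than $|B'|$ neighbors, and let $W'$ be the set of its non-neighbors in $W$. Then $|B'|>s$, so $|B\setminus B'|<|W'|<s$. But $W'$ is non-empty, and each of its vertices has at least $s$ neighbors in $B\setminus B'$. This is a contradiction.
\end{proof}

\section{A universal graph}\label{sec:universal}

Given $p$ and $\eps$, we call a vertex $v$ \emph{typical} for $X\subset V$ if $\big|d(v,X)-p|X|\big|\le\eps n$. Suppose that $X_i=X_{i-1}\cap N(v_i)$ and that $v_i$ is typical for $X_{i-1}$, for all $i\in[j]$. Then by induction
\begin{equation}\label{eq:typical}
\big||X_j|-p^j|X_0|\big|\le j\eps n .
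\end{equation}

\begin{theorem}\label{thm:universal}
For every $d\in\mathbb N$ and $p,\alpha\in(0,1)$ there are $c,\eps>0$ and $m\in\mathbb N$ such that the following holds for every $K$ and all large $n$. Consider these properties of a graph $G$ on $V$.
\begin{itemize}
\item[(1)] \emph{Uniformity:} There is $Y\subset V$ with $|Y|\le\eps n$ such that, for every $X\subset V$, all but at most $K$ vertices of $V\setminus Y$ are typical for $X$.
\item[(2)] \emph{Minimum degree:} $\delta(G)\geq\alpha n$.
\item[(3)] \emph{Anchor:} There is a clique $Q$ on $m$ vertices such that every $S\subset Q$ with $|S|\le 2d$ satisfies
\begin{itemize}
\item[(a)] $\big||\Gamma(S)|-p^{|S|}n\big|\le|S|\eps n$, and
\item[(b)] $|\Gamma(S)\cap N(w)|\geq\alpha n$ for every $w\in V$.
\end{itemize}
\end{itemize}
If $G$ satisfies (1) and (2), then it is $\cH(n,d,c\sqrt n)$-universal. If $G$ satisfies (1) and (3), then it is $\cH(n,d,cn/\log n)$-universal.
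\end{theorem}

We first outline the proof. We set aside an independent set $B$ of low-degree vertices of $H$, embed the rest at random one vertex at a time, and place $B$ by a matching. A reservoir receives the vertices that run out of room. This frame comes from the proofs of blow-up lemmas~\cite{KSS,ABHKP}, and the second moment computation in Claim~\ref{clm:spread} is the usual codegree criterion for regularity~\cite{DLR}.

The hard part is to make \emph{every} $w\in V$ a possible image for many vertices $y\in B$. As in~\cite{Trees}, we use large common neighborhoods with $w$ to show that a randomly embedded neighbor of $y$ lands in $N(w)$ with constant probability. An earlier random choice destroys such a common neighborhood with probability $O(1/n)$, which is too large for a union bound over $w$. So we put the boundedly many vertices that affect a large part of $B$ on the anchor. After this, a failure at $w$ needs two separate accidents, and these have probability $O(n^{-2})$.

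\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume that $\alpha\le1/2$. Set
\begin{gather*}
D:=2d,\qquad \tau:=p^D,\qquad \beta:=\frac1{2(D+1)^2},\qquad q:=\frac{\alpha\beta\tau}8,\qquad \eta:=\frac q{2D+4},\\
\theta:=\frac{q^D}4,\qquad \rho:=\theta\eta,\qquad \kappa:=\frac\rho{4d^2},\\
m:=\Big\lceil\frac{2d^2(d+1)}\kappa\Big\rceil,\qquad \eps:=\frac{\rho\tau^2}{40D},\qquad c:=\min\Big\{\sqrt\kappa,\ \frac{\eta q^{2D}}{16D}\Big\}.
\end{gather*}
We prove both assertions together. For the first one we put $Q:=\varnothing$, so that (3a) and (3b) hold by (2). Let $H$ be a member of the relevant family. In both cases its maximum degree is at most $\Delta:=cn/\log n$.

\smallskip
\textbf{Step 1: Preparing $H$.}
Fix an ordering of $V(H)$ in which the set $N^-(x)$ of earlier neighbors of each vertex $x$ has size at most $d$. Let $A$ be an independent set as in Lemma~\ref{lem:structure}(i), so that $|A|\geq2\beta n$. For $y\in A$ let
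$$T(y):=\bigcup_{x\in N_H(y)}N^-(x),$$
which has at most $2d^2$ elements. Let $Z_0$ be the set of vertices that lie in $T(y)$ for more than $\kappa n$ vertices $y\in A$. Then $|Z_0|\le2d^2/\kappa$. If $H$ has maximum degree at most $c\sqrt n$, then a vertex lies in at most $c^2n\le\kappa n$ of the sets $T(y)$, and so $Z_0=\varnothing$. Thus in both cases Lemma~\ref{lem:structure}(ii) gives a set $Z\supset Z_0$ with $|Z|\le|Q|$ such that each vertex outside $Z$ has at most $d$ neighbors in $Z$.

Only $o(n)$ vertices lie in $Z\cup N_H(Z)$. Choose $B\subset A\setminus(Z\cup N_H(Z))$ of size $\lceil\beta n\rceil$ and $B_0\subset B$ of size $\lceil\eta n\rceil$. Call the neighbors of the vertices of $B_0$ \emph{special}.

Now change the ordering by moving $Z$ to the front and $B$ to the end. For $x\notin Z$, let $P(x)$ be the set of \emph{parents} of $x$, that is, of its earlier neighbors in the new ordering. Then $|P(x)|\le D$. Moreover, $P(y)=N_H(y)$ for $y\in B$, and $P(x)\setminus Z\subset N^-(x)$ for $x\notin Z\cup B$.

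\smallskip
\textbf{Step 2: The random embedding.}
Fix a \emph{reservoir} $R\subset V$ such that
\begin{equation}\label{eq:reservoir}
\Big||\Gamma(S)\cap R|-\tfrac\beta2|\Gamma(S)|\Big|\le\eps n\qquad\text{for all }S\subset V\text{ with }|S|\le D+1 .
\end{equation}
Such a set exists: if we include each vertex independently with probability $\beta/2$, then \eqref{eq:reservoir} holds with probability $1-o(1)$ by Lemma~\ref{lem:azuma} and a union bound.

We construct an embedding $\varphi$, starting with any injection of $Z$ into $Q$. At any time, the \emph{candidate set} $C(z)$ of a vertex $z\notin Z$ is the common neighborhood of the images of its parents embedded so far. We write $F$ for the current set of unused vertices outside $R$.

The vertices $x\notin Z\cup B$ are embedded in order. Call $v\in V$ \emph{admissible} for $x$ if $v$ is unused, $v\notin Y$, and $v$ is typical for $C(z)$ whenever $x\in P(z)$.
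\begin{itemize}
\item If $x$ is not special and $|C(x)\cap F|\geq2qn$, then $\varphi(x)$ is a uniformly random admissible vertex of $C(x)\cap F$.
\item Otherwise, $\varphi(x)$ is a uniformly random admissible vertex of $C(x)\cap R$.
\end{itemize}
We \emph{abort} as soon as the second rule has been applied to $\lceil\eta n\rceil$ non-special vertices.

Let us check that there are always many choices. By (3a), admissibility and \eqref{eq:typical}, a vertex $z$ with $j$ embedded parents satisfies
\begin{equation}\label{eq:candidate}
\big||C(z)|-p^jn\big|\le D\eps n,\qquad\text{and hence}\qquad |C(z)|\geq\tau n/2 .
\end{equation}
By (1), at most $\eps n+K\Delta\le2\eps n$ unused vertices are inadmissible for $x$. The number of used vertices of $R$ never exceeds $m+(D+1)\lceil\eta n\rceil\le qn/2$. Since $\frac\beta2\cdot\frac{\alpha\tau}2=2q$ and $3\eps\le q/2$, we get the following from \eqref{eq:reservoir}.
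\begin{itemize}
\item[(R)] If $|S|\le D+1$ and $|\Gamma(S)|\geq\alpha\tau n/2$, then at all times $\Gamma(S)\cap R$ contains at least $qn$ unused vertices. In each step it contains at least $qn$ admissible vertices.
\end{itemize}
In particular, under either rule $\varphi(x)$ is uniform on a set of at least $qn$ vertices outside $Y$. Together with (1), this gives:
\begin{itemize}
\item[(T)] If $X\subset V$ is determined by the earlier steps, then the conditional probability that $\varphi(x)$ is not typical for $X$ is at most $K/(qn)$.
\end{itemize}

\smallskip
\textbf{Step 3: Three likely events.}
Call an ordered pair $(z,z')$ of vertices outside $Z$ \emph{spoiled} if, in some step, a vertex of $P(z)\cup P(z')$ is mapped to a vertex that is not typical for the current set $C(z)\cap C(z')$. By (T), the expected number of spoiled pairs is $O(n)$. So with probability $1-o(1)$:
\begin{itemize}
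\item[(E1)] There are at most $n^{3/2}$ spoiled pairs.
\end{itemize}

Next, fix $w\in V$. Call $y\in B_0$ \emph{$w$-blocked} if there are $x\in N_H(y)$ and $u\in P(x)\setminus Z$ such that $u$ is mapped to a vertex that is not typical for the current set $C(x)\cap N(w)$. There are at most $2d^2$ such pairs $(x,u)$ to consider, and always $u\in T(y)\setminus Z$.

Call $y$ and $y'$ \emph{separated} if $T(y)\setminus Z$ and $T(y')\setminus Z$ are disjoint. Separated vertices can only be blocked in different steps. By (T), both are $w$-blocked with probability at most $(2d^2K/(qn))^2$. So the expected number of ordered separated pairs of $w$-blocked vertices is $O(1)$.

On the other hand, since $Z_0\subset Z$, each $y$ is separated from all but at most $2d^2\kappa n=\rho n/2$ vertices of $B_0$. If $s\geq\theta|B_0|\geq\rho n$ vertices are $w$-blocked, then they form at least $s^2/2\geq\rho^2n^2/2$ ordered separated pairs. By Markov's inequality this has probability $O(n^{-2})$. So with probability $1-o(1)$:
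\begin{itemize}
\item[(E2)] For every $w\in V$, fewer than $\theta|B_0|$ vertices are $w$-blocked.
\end{itemize}

Fix $w\in V$ again. For each special vertex $x$ we define a random variable $\xi_x$. Suppose that the process reaches $x$ and that $|C(x)\cap N(w)|\geq\alpha\tau n/2$ at that time. Let $q_x$ be the conditional probability that $\varphi(x)\in N(w)$, and put
$$\xi_x:=\mathbf 1[\varphi(x)\in N(w)]/q_x .$$
Here $q_x\geq q$, by (R) applied to $S=\varphi(P(x))\cup\{w\}$. In all other cases put $\xi_x:=1$. Thus $0\le\xi_x\le1/q$, and $\xi_x$ has conditional expectation $1$ given the earlier steps. Let
$$M_w:=\sum_{y\in B_0}\ \prod_{x\in N_H(y)}\xi_x .$$
If we replace each $\xi_x$ by $1$ until its step has been carried out, we obtain a martingale that starts at $|B_0|$ and ends at $M_w$. The step of $x$ changes it by at most $q^{-D}|N_H(x)\cap B_0|$, and $\sum_x|N_H(x)\cap B_0|^2\le\Delta D|B_0|$. Lemma~\ref{lem:azuma} and the choice of $c$ give
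$$\Prob\big(M_w\le|B_0|/2\big)\le\exp\Big(-\frac{q^{2D}|B_0|}{8D\Delta}\Big)\le n^{-2}.$$
So with probability $1-o(1)$:
\begin{itemize}
\item[(E3)] For every $w\in V$ we have $M_w>|B_0|/2$.
\end{itemize}

\smallskip
\textbf{Step 4: Completing the embedding.}
Fix an outcome in which (E1), (E2) and (E3) hold. From now on, all sets refer to the moment at which the process ends, whether or not it was aborted.

\begin{claim}\label{clm:spread}
Let $J\subset V(H)\setminus Z$ be a set of at least $\rho n$ vertices whose parents are all embedded. Let $W\subset V$ with $|W|\geq\rho n$. Then $|C(z)\cap W|\geq\tau|W|/2$ for some $z\in J$.
\end{claim}

\begin{proof}
For $z\in J$ put $p_z:=p^{|P(z)|}\geq\tau$ and $f_z:=p_z^{-1}\mathbf 1_{C(z)}-1$, a function on $V$. Call $(z,z')\in J^2$ \emph{regular} if it is not spoiled, $P(z)\cap P(z')=\varnothing$, and neither vertex has a parent in $Z$. At most $n^{3/2}+D\Delta n+2m\Delta n=o(n^2)$ pairs are not regular.

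For a regular pair, \eqref{eq:typical} gives $\big||C(z)\cap C(z')|-p_zp_{z'}n\big|\le2D\eps n$. With \eqref{eq:candidate} we obtain
$$\langle f_z,f_{z'}\rangle=\frac{|C(z)\cap C(z')|}{p_zp_{z'}}-\frac{|C(z)|}{p_z}-\frac{|C(z')|}{p_{z'}}+n\le\frac{4D\eps n}{\tau^2}.$$
Every pair satisfies $\langle f_z,f_{z'}\rangle\le n/\tau^2$. Hence $f:=\sum_{z\in J}f_z$ satisfies
$$\langle f,f\rangle\le\frac{5D\eps}{\tau^2}|J|^2n=\frac\rho8|J|^2n .$$
If the claim were false, then $\sum_{v\in W}f(v)<-|J||W|/2$. The Cauchy-Schwarz inequality would then give $\langle f,f\rangle>|J|^2|W|/4\geq\rho|J|^2n/4$, a contradiction.
\end{proof}

We first show that the process was not aborted. At least $|B|$ vertices are unused, so $|F|\geq|B|-|R|\geq\beta n/3$. The set $F$ only shrinks over time. Hence every non-special vertex $z$ that was embedded by the second rule satisfies
$$|C(z)\cap F|<2qn\le\beta\tau n/8<\tau|F|/2 .$$
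By Claim~\ref{clm:spread} there are fewer than $\rho n\le\eta n$ such vertices. Thus $\varphi$ is an embedding of $H-B$.

Let $W$ be the set of unused vertices, so that $|W|=|B|$. Join $y\in B$ to $w\in W$ if $w\in C(y)$. Since $B$ is independent, a perfect matching in this bipartite graph extends $\varphi$ to an embedding of $H$. We check the conditions of Lemma~\ref{lem:hall} with $s=\rho n$. By Claim~\ref{clm:spread} there is an edge between any two sets of size at least $\rho n$ on opposite sides. By \eqref{eq:candidate} and (R), each $y\in B$ has degree at least $qn\geq\rho n$.

Finally, let $w\in W$. Each summand of $M_w$ is at most $q^{-D}$. By (E2), the $w$-blocked vertices contribute at most $\theta q^{-D}|B_0|=|B_0|/4$. By (E3), there are therefore at least $q^D|B_0|/4\geq\rho n$ vertices $y\in B_0$ that are not $w$-blocked and have a positive summand.

Take such a vertex $y$, and let $x\in N_H(y)$. After $Z$ was embedded we had $|C(x)\cap N(w)|\geq\alpha n$ by (3b). Since $y$ is not $w$-blocked, \eqref{eq:typical} shows that $|C(x)\cap N(w)|\geq(\alpha\tau-D\eps)n\geq\alpha\tau n/2$ when $x$ was reached. So $\xi_x>0$ means that $\varphi(x)\in N(w)$. This holds for all $x\in N_H(y)$, and hence $w\in C(y)$. Thus $w$ has degree at least $\rho n$, and Lemma~\ref{lem:hall} completes the proof.
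\end{proof}

\section{Central vertices and anchors}\label{sec:anchors}

We now describe the properties that the builder will play for. For $p\in(0,1)$ and $L\in\mathbb N$, call a graph $G$ on $V$ \emph{$(p,L)$-balanced} if the following holds.
\begin{itemize}
\item[(B1)] $e(G)\le p\binom n2+1$ and $\delta(G)\geq pn-n^{2/3}$.
\item[(B2)] Let $k,\ell\in[L]$ and $X_1,\dots,X_\ell\subset V$. For $I\subset[\ell]$ write $X_I:=\bigcap_{i\in I}X_i$, with $X_\varnothing=V$. Then fewer than $4k^2\ell$ vertices $w$ satisfy $d(w,X_I)<p|X_I|-n/k$ for some $I\subset[\ell]$.
\end{itemize}
It will be important that the bound in (B2) is linear in $\ell$, although there are $2^\ell$ intersections.

\begin{lemma}[Uniformity lemma]\label{lem:uniform}
Let $k\le L$ and let $n$ be large. Then every $(p,L)$-balanced graph has property (1) of Theorem~\ref{thm:universal} with $\eps=2/k$ and $K=8k^2$.
\end{lemma}

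\begin{proof}
Let $Y$ be the set of vertices of degree more than $pn+n/k$. By (B1) we have $|Y|n/k\le n^{5/3}+2$, so $|Y|=o(n)$. Let $X\subset V$. By (B2), all but at most $8k^2$ vertices $v$ satisfy both $d(v,X)\geq p|X|-n/k$ and $d(v,V\setminus X)\geq p(n-|X|)-n/k$. For $v\notin Y$, the second inequality implies $d(v,X)\le p|X|+2n/k$.
\end{proof}

Call a vertex $v$ \emph{central} if $|N(v)\cap N(w)|\geq n/1000$ for every $w\in V$. At density $1/2$, two vertices with few common neighbors have almost complementary neighborhoods. This makes graphs with few central vertices rare.

\begin{lemma}[Counting lemma]\label{lem:counting}
For large $n$, at most $2^{n^2/5}$ graphs on $V$ have minimum degree at least $n/2-n^{2/3}$ and fewer than $n/1000$ central vertices.
\end{lemma}

\begin{proof}
Let $G$ be such a graph. Form an auxiliary graph on the non-central vertices by joining $u$ and $v$ if $|N(u)\cap N(v)|<n/1000$. It has no isolated vertex, so it has a dominating set of size at most $n/2$ (take the smaller color class of a spanning forest without isolated vertices). Let $U$ be this set together with all central vertices, so that $|U|\le0.501n$.

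Each $v\notin U$ has an auxiliary neighbor $\pi(v)\in U$. Let $E_v$ be the symmetric difference of $N(v)$ and $V\setminus N(\pi(v))$. Then
$$|E_v|=2|N(v)\cap N(\pi(v))|+n-|N(v)|-|N(\pi(v))|\le0.003n .$$
The data $U$, $\pi$, $G[U]$ and $(E_v)_{v\notin U}$ determine $G$. Indeed, they determine $N(v)\cap U$ for every $v\notin U$. This gives the full neighborhoods of the vertices of $U$, and from these we recover $N(v)$ for every $v\notin U$.

There are at most $(e/0.003)^{0.003n}\le2^{0.03n}$ choices for each $E_v$. So the number of graphs is at most $2^n\cdot n^n\cdot2^{0.126n^2}\cdot2^{0.03n^2}\le2^{n^2/5}$.
\end{proof}

Central vertices alone do not give an anchor. For example, join distinct non-zero vectors in $\mathbb F_2^r$ if their inner product is $1$. Then every vertex is central, but $u$, $v$ and $u+v$ never have a common neighbor. The next lemma uses (B2) to rule out such behavior.

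\begin{lemma}[Anchor lemma]\label{lem:anchor}
For all $d,m\in\mathbb N$ and $\eps>0$ there is $L$ such that the following holds for all large $n$. Every $(1/2,L)$-balanced graph with at least $n/1000$ central vertices has property (3) of Theorem~\ref{thm:universal} with $p=1/2$ and $\alpha=10^{-3}4^{-2d}$.
\end{lemma}

\begin{proof}
Put $\alpha_j:=10^{-3}4^{-j}$, $k_1:=1/\alpha_{2d}$, $K_1:=4k_1^2$ and $M:=K_1m^2$. Choose $k$ such that $\eps':=2/k$ is at most $\min\{\eps,\,10^{-3}2^{-M}/M\}$, and let $L:=\max\{k,k_1,M\}$. In this proof, typicality refers to $p=1/2$ and $\eps'$. Let $Y$ be the set given by Lemma~\ref{lem:uniform}, and let $U$ be the set of central vertices.

For $w\in V$, call a set $S$ with $|S|\le2d$ \emph{$w$-deficient} if $|\Gamma(S)\cap N(w)|<\alpha_{|S|}n$. Call it \emph{$w$-critical} if it is $w$-deficient and none of its proper subsets is. Every $w$-deficient subset of $U$ has at least two elements.

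Suppose that $S$ is $w$-critical and $u\in S$. Then $X:=\Gamma(S\setminus\{u\})\cap N(w)$ has size at least $4\alpha_{|S|}n$, and so
$$d(u,X)<\alpha_{|S|}n\le|X|/2-n/k_1 .$$
By (B2) with $\ell=1$, we conclude:
\begin{itemize}
\item[(C)] For any $w$ and $S'$, there are fewer than $K_1$ vertices $u\notin S'$ such that $S'\cup\{u\}$ is $w$-critical.
\end{itemize}

We choose a random clique $Q'=\{u_1,\dots,u_M\}$. Given $u_1,\dots,u_{i-1}$, let $U_i:=U\cap\Gamma(\{u_1,\dots,u_{i-1}\})$. Choose $u_i$ uniformly among those vertices of $U_i\setminus Y$ that are typical for $U_i$ and for every set $\Gamma(S)$ with $S\subset\{u_1,\dots,u_{i-1}\}$. By \eqref{eq:typical}, the number of choices is at least
$$\big(10^{-3}2^{-(M-1)}-M\eps'\big)n-O(1)\geq\sigma n,\qquad\text{where }\sigma:=10^{-3}2^{-M-1}.$$
Again by \eqref{eq:typical}, every $S\subset Q'$ satisfies (3a), even with $\eps'$ in place of $\eps$. In particular $|\Gamma(S)|\geq2^{-|S|-1}n\geq4\alpha_{|S|}n$.

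Fix $w\in V$ and sets $I,I'\subset[M]$ for which there are $i\in I\setminus I'$ and $i'\in I'\setminus I$. We count the values of $(u_j)_{j\in I\cup I'}$ for which both $\{u_j:j\in I\}$ and $\{u_j:j\in I'\}$ are $w$-critical. Choosing $u_i$ and $u_{i'}$ last and applying (C) twice, we find at most $K_1^2n^{|I\cup I'|-2}$ such values. Each of them is attained with probability at most $(\sigma n)^{-|I\cup I'|}$. So both sets are $w$-critical with probability $O(n^{-2})$. No $w$-critical set contains another. Hence, by a union bound over $w$, $I$ and $I'$, we can fix $Q'$ so that for every $w$ it has at most one $w$-critical subset.

If $S\subset Q'$ is $w$-critical, then $d(w,\Gamma(S))<\alpha_{|S|}n\le|\Gamma(S)|/2-n/k_1$. By (B2) with $\ell=M$ and $X_i=N(u_i)$, this happens for fewer than $K_1M$ vertices $w$. Therefore fewer than $K_1M$ subsets of $Q'$ are critical for some vertex.

Each of these subsets has at least two elements, so it lies in a uniformly random $m$-subset of $Q'$ with probability at most $(m/M)^2$. Since $K_1M(m/M)^2=1$, some $m$-subset $Q\subset Q'$ contains none of them. Then $Q$ has no $w$-deficient subset for any $w$, which gives (3b).
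\end{proof}

\section{The builder's strategy}\label{sec:builder}

\begin{lemma}\label{lem:strategy}
Let $b,L\in\mathbb N$, let $p:=1/(b+1)$, and let $n$ be large. In the $(1:b)$ Maker-Breaker game, and with $b=1$ in the other three games, the builder can ensure that the built graph $G$ is $(p,L)$-balanced. If $b=1$, the builder can also ensure that $G$ has at least $n/1000$ central vertices.
\end{lemma}

\begin{proof}
\textbf{Strategy description:}
The builder follows Lemma~\ref{lem:potential} for the family made up of the following sets $F$, with parameters $a$ and $\lambda$.
\begin{itemize}
\item \emph{Type I.} For each $v\in V$, take the set of all edges at $v$, with $a=1/n$ and $\lambda=n^{-1/2}$.
\item \emph{Type II.} Let $k,\ell\in[L]$ and $t:=4k^2\ell$. For each choice of sets $X_1,\dots,X_\ell\subset V$, distinct vertices $w_1,\dots,w_t$ and sets $I_1,\dots,I_t\subset[\ell]$, take the set of all edges that join some $w_j$ to a vertex of $X_{I_j}$. Its parameters are $a=2^{-\ell n}(2^\ell n)^{-t}$ and $\lambda=1/(2k)$.
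\item \emph{Type III, only if $b=1$.} For each graph $G'$ counted in Lemma~\ref{lem:counting}, take the set of non-edges of $G'$, with $a=2^{-n^2/5}$ and $\lambda=1$.
\end{itemize}

\textbf{Strategy discussion:}
The numbers $a$ sum to at most $L^2+2$. So at the end of the game, each term of the sum in Lemma~\ref{lem:potential} is at most $n^3$. Also, by the rules of the games, $e(G)\le p\binom n2+1$.

Consider a set $F$ with $\lambda\le1/2$, and let $g:=|F\cap E(G)|$ and $h:=|F|-g$. We take logarithms and use $\log(1\pm\lambda)\geq\pm\lambda-\lambda^2$. This gives $\lambda(h/b-g)-\lambda^2|F|\le\log(n^3/a)$. Since $h/b-g=(p|F|-g)(b+1)/b$, it follows that
\begin{equation}\label{eq:share}
|F\cap E(G)|\geq p|F|-\lambda|F|-\lambda^{-1}\log(n^3/a).
\end{equation}

\emph{Type I.} By \eqref{eq:share}, every degree is at least $pn-O(\sqrt n\log n)$. Hence (B1) holds.

\emph{Type II.} Here $\sum_j|X_{I_j}|-t^2\le|F|\le tn$. So \eqref{eq:share} yields
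\begin{align*}
\sum_{j\in[t]}d(w_j,X_{I_j})\geq|F\cap E(G)|
&\geq p\sum_{j\in[t]}|X_{I_j}|-2k\ell n(1+\log2)-O(\log n)\\
&>\sum_{j\in[t]}\big(p|X_{I_j}|-n/k\big),
\end{align*}
because $tn/k=4k\ell n$. Thus there cannot be $t$ distinct vertices as described in (B2), and (B2) holds.

\emph{Type III.} Let $b=1$, and suppose that $G$ has fewer than $n/1000$ central vertices. By (B1), the graph $G$ is counted in Lemma~\ref{lem:counting}. Its set of non-edges has size at least $\frac12\binom n2-1$. The corresponding term is therefore at least $2^{\frac12\binom n2-1-n^2/5}>n^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:MB} and~\ref{thm:other}]
Apply Theorem~\ref{thm:universal} with $p=1/2$ and $\alpha=10^{-3}4^{-2d}$ to obtain $c$, $\eps$ and $m$. Let $k:=\lceil2/\eps\rceil$, and let $L\geq k$ be large enough for Lemma~\ref{lem:anchor}. The builder follows Lemma~\ref{lem:strategy}. The built graph then has property (1) with $K=8k^2$ by Lemma~\ref{lem:uniform}, and property (3) by Lemma~\ref{lem:anchor}. Hence it is $\cH(n,d,cn/\log n)$-universal.
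\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}(i)]
Apply Theorem~\ref{thm:universal} with $p=1/(b+1)$ and $\alpha=p/2$ to obtain $c$ and $\eps$. Maker follows Lemma~\ref{lem:strategy} with $L:=\lceil2/\eps\rceil$. Her graph has property (1) by Lemma~\ref{lem:uniform} and property (2) by (B1). Hence it is $\cH(n,d,c\sqrt n)$-universal.
\end{proof}

\section{Breaker's strategy}\label{sec:breaker}

Breaker uses the pairing that keeps two fixed vertices from having a common neighbor, familiar from the diameter game~\cite{BMP}. With bias $2$ he can do this for all pairs of a matching at once.

\begin{proof}[Proof of Theorem~\ref{thm:biased}(ii)]
Let $s:=\lceil\sqrt n\rceil$. To form $H$, take an edge $r_1r_2$ and vertices $h_1,\dots,h_s$ adjacent to both $r_1$ and $r_2$. Attach the remaining $n-s-2$ vertices as leaves to the vertices $h_j$, with at most $s$ leaves at each. Then $H$ is planar and $2$-degenerate, and its maximum degree is at most $s+2\le\sqrt n+3$. Moreover, each of $r_1$ and $r_2$ has a common neighbor with every other vertex of $H$.

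\textbf{Strategy description:}
Breaker fixes an involution $\sigma$ of $V$ with at most one fixed point. Whenever Maker claims an edge $uv$, he claims those of the pairs $\sigma(u)v$ and $u\sigma(v)$ that are free edges. He plays his remaining edges arbitrarily.

\textbf{Strategy discussion:}
Let $\sigma(u)\neq u$. As soon as Maker claims one of the edges $uv$ and $\sigma(u)v$, the other one belongs to Breaker after his reply. So $u$ and $\sigma(u)$ never have a common neighbor in Maker's graph. In a spanning copy of $H$, one of $r_1$ and $r_2$ would be mapped to a vertex $u$ with $\sigma(u)\neq u$, and $u$ would have a common neighbor with $\sigma(u)$. Hence Maker's graph contains no copy of $H$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The unbiased games}
We have found the order of the largest attainable degree for unbiased Client-Waiter games, and for Maker-Breaker games with fixed $b,d\geq2$. For the unbiased Maker-Breaker, Waiter-Client and Avoider-Enforcer games we have proved only the lower bound $cn/\log n$, and we have no upper bound of smaller order than $n$.

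\begin{problem}
For fixed $d\geq2$, determine the order of the largest $\Delta$ for which Maker can claim an $\cH(n,d,\Delta)$-universal graph in the $(1:1)$ game on $K_n$.
\end{problem}

\subsection{The role of the anchor}
The bound $c\sqrt n$ in Theorem~\ref{thm:universal} cannot be improved beyond the constant without an extra assumption such as (3). To see this, let Maker follow Lemma~\ref{lem:strategy} in the $(1:2)$ game against the strategy of Section~\ref{sec:breaker}. Her graph satisfies (1) and (2) with $p=1/3$, $\alpha=1/6$ and any prescribed $\eps$. Yet it misses a member of $\cH(n,2,\sqrt n+3)$.

\subsection{Growing bias}
We have not optimized the dependence of $c$ on $b$ and $d$. Spanning degenerate graphs of bounded degree can be built against a polynomial bias~\cite{ABHKP,ABKNP}, and it would be interesting to connect that range with ours.

\begin{problem}
For fixed $d\geq2$ and $b=b(n)\to\infty$, determine the largest $\Delta$ for which Maker can claim an $\cH(n,d,\Delta)$-universal graph in the $(1:b)$ game on $K_n$.
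\end{problem}

\end{document}
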